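\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cX{\mathcal{X}}
\def\D{\Delta}
\def\ox{\otimes}
\def\inv{^{-1}}
\def\one{^{(1)}}
\def\two{^{(2)}}
\def\Cl{\mathrm{Cl}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\begin{document}
\title{Quantum Higher Super-Teichm\"uller Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

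\begin{abstract}
Ip, Penner and Zeitlin found coordinates and Ptolemy transformations for the $\cN=2$ super-Teichm\"uller space, which is attached to the Lie superalgebra $\mathfrak{sl}(2|1)$. Here we construct the higher super-Teichm\"uller theory of a punctured surface for every supergroup $GL(m|n)$ with $mn$ even, and we quantize it. An ideal triangulation gives global coordinates in which the Goldman bracket is log-canonical on the bosons and constant on the fermions. These coordinates deform to the generators of a quantum torus tensored with a Clifford algebra. We obtain quantum Ptolemy transformations and prove the pentagon relation, so that the mapping class group acts on the deformation. For $GL(2|1)$ this gives the Weil--Petersson Poisson structure of $\cN=2$ super-Teichm\"uller space together with its quantization.
\end{abstract}

\maketitle
\tableofcontents

%=====================================================================
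\section{Introduction}
%=====================================================================

\subsection{Brief overview of higher and quantum Teichm\"uller theory}
Let $F=F_g^s$ be an oriented surface of genus $g$ with $s\ge1$ punctures, where $\chi:=2g-2+s>0$. The combinatorial Teichm\"uller theory of $F$ rests on three facts \cite{Pen}. An ideal triangulation gives global coordinates, a flip changes them by a rational Ptolemy transformation, and the Weil--Petersson structure has constant coefficients in their logarithms. From these facts Chekhov--Fock \cite{CF} and Kashaev \cite{Kas} obtained a noncommutative deformation of Teichm\"uller space on which the mapping class group still acts. Fock and Goncharov \cite{FG1,FG2} carried the picture over to positive framed $PGL(m)$-local systems, and Goncharov and Shen \cite{GS} to the other split groups.

In this paper we do the same for the supergroups $GL(m|n)$. Let $m,n\ge1$ and $N=m+n$. The type of a complete flag in a superspace of dimension $m|n$ is the sequence $p=(p_1,\dots,p_N)$ of parities of its successive quotients, which has $m$ zeros and $n$ ones. Two flags of type $p$ can be transversal only if
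\begin{equation}\label{pal}
p_a=p_{\bar a},\qquad\text{where }\bar a:=N+1-a.
\end{equation}
Such a sequence exists exactly when $mn$ is even, and we fix one. An example is $(0,1,0,\dots,1,0)$ for $GL(n+1|n)$, and $(0,1,0)$ is the case $\cN=2$.

A \emph{framed local system} is a $GL(m|n)$-local system on $F$ with a monodromy-invariant flag of type $p$ at each puncture. Over a real Grassmann algebra, its body is a pair of ordinary framed local systems of ranks $m$ and $n$. The \emph{higher super-Teichm\"uller space} $T_p(F)$ consists of the isomorphism classes for which both are positive in the sense of \cite{FG1}.

The bosonic constructions do not apply directly, because the coordinate attached to an odd root cannot be inverted. For instance, when $p=(0,1,0)$ every product of elements of the negative simple root subgroups has a nilpotent lower left entry. The factorizations that underlie cluster coordinates therefore miss the generic element.

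\subsection{Review of known results for supergroups}
For $\cN=1$ the supergroup is $OSp(1|2)$. Shear coordinates are due to Bouschbacher \cite{Bou}, the decorated theory and its invariant two-form to Penner and Zeitlin \cite{PZ}, and the quantization to Aghaei, Pawelkiewicz and Teschner \cite{APT}.

For $\cN=2$, Ip, Penner and Zeitlin \cite{IPZ} attach a $\lambda$-length and a ratio to each edge, and a pair of fermions to each triangle, all taken modulo vertex rescalings. They obtain $8g+4s-7$ even and $8g+4s-8$ odd coordinates and compute the Ptolemy transformations. They leave the Weil--Petersson structure open.

Flat $GL(1|1)$-connections are studied in \cite{BZ}, and are quantized on the torus in \cite{AGPS}. Song \cite{Song} adjoins odd variables with vanishing mutual brackets to the cluster ensemble of the even subgroup, leaving the even mutations unchanged. That structure differs from the one considered here, in which the fermions are canonically conjugate and enter the even Ptolemy transformations. We know of no earlier quantization of super-Teichm\"uller space beyond $\cN=1$.

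Several of our tools are borrowed. The exchange relations are of the type introduced in \cite{FR,AGS}, and the quantum supermatrices are those of Manin \cite{Man}. The use of planar networks goes back to Postnikov \cite{Pos}. In the bosonic case, their $R$-matrix relations and the resulting Goldman bracket are treated by Chekhov and Shapiro \cite{CS}. Our fermionic crossing is, up to conventions, the Fermi oscillator matrix of Sergeev \cite{Ser}. The idea of deducing the pentagon relation from an algebra that does not depend on the diagonals appears for ordinary groups in \cite{JLSS,LY}.

\subsection{Outline of the paper}
Section \ref{sec:poly} attaches a superalgebra to each polygon, by generators and relations that are invariant under rotation. Section \ref{sec:frac} introduces rings of fractions, together with a rigidity lemma that replaces most computations.

In Section \ref{sec:net} we describe networks in which a pair of fermions sits at each crossing of an even and an odd wire. Section \ref{sec:basic} contains the basic calculation, which parametrizes a classical or quantum triple of flags by one such network. The network is built from nested roots, all of them even, instead of simple roots.

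In Section \ref{sec:teich} we glue the triangles. Put
\[
r:=(m^2+n^2)\chi+2,\qquad k:=mn\chi .
\]

\begin{Thm}\label{A}
The space $T_p(F)$ has $4^{2g+s-1}$ components. An ideal triangulation $\D$ with a marked corner in each triangle gives, on every component, positive even coordinates $X_1,\dots,X_r$ and odd coordinates $\theta_1,\eta_1,\dots,\theta_k,\eta_k$. They identify the component with
\[
\R_+^{r|2k}/\R^\times,\qquad c\cdot(X_i,\theta_\nu,\eta_\nu)=(X_i,c\theta_\nu,c\inv\eta_\nu).
\]
\end{Thm}

The residual group $\R^\times$ rescales one summand of the body against the other. It fixes every body, so no choice of coordinates can remove it.

The triangulation also gives a skew-symmetric integer matrix $(\varepsilon_{ij})$. Let $\cO$ be the ring of those functions in $\Q(q)$ that are regular at $q=1$, and put $t:=q-q\inv$. Let $\cA(\D)$ be the $\cO$-superalgebra generated by $X_i^{\pm1},\theta_\nu,\eta_\nu$ with
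\begin{equation}\label{chart}
X_iX_j=q^{\varepsilon_{ij}}X_jX_i,\qquad \theta_\nu\eta_\nu+\eta_\nu\theta_\nu=t,
\end{equation}
all other pairs of generators supercommuting. Let $\cA^0(\D)$ be the subalgebra invariant under the residual rescaling. The \emph{body} of an element is obtained by setting $q=1$ and $\theta_\nu=\eta_\nu=0$. Our main result, completed in Section \ref{sec:ptolemy}, is the following.

\begin{Thm}\label{B}
The elements of $\cA^0(\D)$ with non-zero body form an Ore set. Let $\cK(\D)$ be the ring of fractions.
\begin{itemize}
\item[(1)] $\cK(\D)$ is flat over $\cO$, and $\cK(\D)/t$ is the ring of rational functions on the moduli space of generic framed local systems.
\item[(2)] There are canonical isomorphisms $\mu_{\D'\D}:\cK(\D)\to\cK(\D')$, the quantum Ptolemy transformations, with
\[
\mu_{\D''\D'}\circ\mu_{\D'\D}=\mu_{\D''\D}.
\]
At $q=1$ they are the changes of coordinates on $T_p(F)$. For a flip they are given explicitly by Gauss decomposition. In particular, the mapping class group of $F$ acts on $\cK(\D)$.
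\item[(3)] If $\mathbb D$ is the skew field of fractions of the quantum torus generated by the $X_i$, then
\[
\cK(\D)[t\inv]\simeq\bigoplus_{j=0}^k\mathrm{Mat}_{\binom kj}(\mathbb D).
\]
\end{itemize}
\end{Thm}

Section \ref{sec:gold} identifies the Poisson structure that is being quantized. For an oriented closed curve $\gamma$, let $f_\gamma$ be the supertrace of the holonomy along $\gamma$.

\begin{Thm}\label{C}
The Poisson structure on $T_p(F)$ whose non-zero coordinate brackets are
\[
\{X_i,X_j\}=\tfrac12\varepsilon_{ij}X_iX_j,\qquad\{\theta_\nu,\eta_\nu\}=1
\]
does not depend on $\D$. It satisfies Goldman's formula
\[
\{f_\gamma,f_{\gamma'}\}=\sum_{z\in\gamma\cap\gamma'}\epsilon(z)\,f_{\gamma_z\gamma'_z},
\]
where $\epsilon(z)$ is the sign of the intersection and $\gamma_z\gamma'_z$ is the product of the two loops based at $z$.
\end{Thm}

Remark \ref{PGL} passes to $PGL(m|n)$ and to the space of \cite{IPZ}. Appendix \ref{app:conv} fixes the conventions, and Appendix \ref{app:N2} writes out the quantum Ptolemy transformation for $\cN=2$.

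Our quantization is algebraic. We do not construct operators on a Hilbert space, and we do not treat the case where $mn$ is odd.

%=====================================================================
\section{Framed polygons}\label{sec:poly}
%=====================================================================
In this section we define the classical and quantum objects attached to a polygon. We use the matrices $w$ and $R$ and the relation \eqref{RTT} of Appendix \ref{app:conv}. Let $P$ be a convex polygon with $\ell\ge3$ sides, oriented clockwise and numbered in this order modulo $\ell$.

\begin{Def}
A \emph{framed polygon} is a superspace of dimension $m|n$ with a flag of type $p$ at each vertex of $P$ and a frame on each side. A \emph{frame} is a homogeneous basis $f_1,\dots,f_N$ such that the flag at the initial vertex of the side is $\langle f_1\rangle\subset\langle f_1,f_2\rangle\subset\cdots$ and the flag at its terminal vertex is $\langle f_N\rangle\subset\langle f_N,f_{N-1}\rangle\subset\cdots$.
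\end{Def}

Let $\cX(P)$ be the space of isomorphism classes. Fixing the frame on side $0$ exhibits $\cX(P)$ as a bundle, with fiber a torus of rank $N(\ell-1)$, over a dense open subset of a product of $\ell-2$ flag supervarieties. Hence $\cX(P)$ is smooth and irreducible.

Let $\Phi_i$ be the frame on side $i$ and put $M_{ij}:=\Phi_i\inv\Phi_j$. A point of $\cX(P)$ is the same as a family of even matrices such that
\begin{itemize}
\item[(P1)] $M_{ii}=1$ and $M_{ij}M_{jl}=M_{il}$;
\item[(P2)] the \emph{corner matrices} $C_i:=wM_{i+1,i}$ and their inverses are lower triangular.
\end{itemize}

A \emph{chord} $c$ is an oriented straight segment from an interior point of a side $j$ to an interior point of another side $i$. We write $M_c:=M_{ij}$. For distinct interior points $x,x'$ of sides, put
\[
S(x,x'):=\begin{cases}R&\text{if $x$ precedes $x'$ on the same side},\\ R_{21}\inv&\text{if $x$ follows $x'$ on the same side},\\ 1&\text{if they lie on different sides}.\end{cases}
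\]

\begin{Def}
The $\cO$-superalgebra $\cU(P)$ is generated by the entries of even matrices $M_{ij}$, subject to (P1), (P2) and the following \emph{exchange relation}:
\begin{itemize}
\item[(P3)] if a chord $c$ from $y$ to $x$ and a chord $c'$ from $y'$ to $x'$ are disjoint, then
\begin{equation}\label{ex}
M_c\one\,S(y,x')\,M_{c'}\two=S(x,x')\,M_{c'}\two\,S(x,y')\inv\,M_c\one\,S(y,y').
\end{equation}
\end{itemize}
\end{Def}

At $q=1$ the relation \eqref{ex} says that the entries of $M_c$ and $M_{c'}$ supercommute. The entries of the $C_i^{\pm1}$ generate $\cU(P)$, and any two of these matrices are represented by disjoint chords. Therefore $\cU(P)/t$ is the coordinate ring of $\cX(P)$.

Since $S(x',x)=S(x,x')_{21}\inv$, the relation \eqref{ex} is symmetric in $c$ and $c'$. It can also be written as
\begin{equation}\label{inter}
M_c\one W_y=W_xM_c\one,\qquad W_z:=S(z,x')\,M_{c'}\two\,S(z,y')\inv .
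\end{equation}
Thus, given (P1), it is preserved by reversing $c$ and by concatenating chords disjoint from $c'$. For two chords from side $j$ to side $i$ it is the relation \eqref{RTT} for $wM_{ij}$, by \eqref{Rid}.

For a triangle we use the notation
\begin{equation}\label{LUC}
L:=wM_{10}=C_0,\qquad U:=wM_{20}=wC_2\inv w,\qquad C:=C_1=UL\inv w .
\end{equation}

\begin{Lem}\label{reduce}
Suppose that matrices $M_{ij}$ attached to a triangle satisfy {\rm(P1)}, and that the $2N\times N$ matrix $\binom LU$ satisfies \eqref{RTT}. Then {\rm(P3)} holds.
\end{Lem}
\begin{proof}
Three of the four blocks of \eqref{RTT} for $\binom LU$ are \eqref{RTT} for $L$, \eqref{RTT} for $U$, and $U\one L\two=L\two U\one R$. These are the relations \eqref{ex} for two chords starting on side $0$.

Let $c$ join sides $1$ and $2$, and let $c'$ be a disjoint chord that does not separate $c$ from all of side $0$. Then $c$ can be replaced by two chords through a point of side $0$, both disjoint from $c'$. By \eqref{inter}, this proves \eqref{ex} first when $c'$ ends on side $0$, and then when $c'$ also joins sides $1$ and $2$.
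\end{proof}

We say that two elements \emph{$q$-commute} if they commute up to a power of $q$.

\begin{Lem}\label{corner}
Suppose that {\rm(P1)} and {\rm(P3)} hold, and that {\rm(P2)} holds for one index $i$. Then each diagonal entry of $C_i$ $q$-commutes with every entry of every $M_{jl}$. For a triangle and $i=2$, the elements $\delta_a:=U_{aa}$ satisfy
\begin{equation}\label{delta}
\delta_a\delta_b=\delta_b\delta_a,\qquad C_{bc}\,\delta_a=q_a^{[a=b]}\,\delta_a\,C_{bc}.
\end{equation}
\end{Lem}
\begin{proof}
Given $c'$, let $c$ run from side $i$ to side $i+1$, closer to their common vertex than any endpoint of $c'$. Then \eqref{inter} reads $C_i\one W_y=(w\one W_xw\one)C_i\one$, and every factor is lower triangular in the first tensor factor. Take the $a$-th diagonal entry there. This replaces $C_i$ by $(C_i)_{aa}$ and each $S$ by a diagonal matrix of powers of $q$, which proves the first claim.

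In the triangle, chords from sides $0$ and $1$ to side $2$ give $RU\one C\two=C\two U\one$, and the same procedure yields the second relation in \eqref{delta}. The first follows from \eqref{comp} for the triangular matrix $U$.
\end{proof}

%=====================================================================
\section{Rings of fractions}\label{sec:frac}
%=====================================================================
The Ptolemy transformations involve division, so we need a supply of inverses. An $\cO$-algebra $A$ is \emph{flat} if it has no $t$-torsion, and \emph{separated} if $\bigcap_jt^jA=0$.

In this section $A$ is an $\cO$-superalgebra graded by a lattice, and $A/t$ is the coordinate ring of a smooth irreducible affine supervariety, or a localization of one. The \emph{body} of an element is its image modulo $t$ and the odd elements. An even homogeneous element with non-zero body is called \emph{generic}. It is not a zero divisor in $A/t$. We shall use that a morphism of smooth irreducible supervarieties which is a submersion at one point is injective on functions.

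\begin{Def}
Adjoin freely to $A$ the inverses of all generic elements, and repeat this countably many times to obtain $\widetilde A$. We put $\cQ(A):=\widetilde A/\bigcap_jt^j\widetilde A$.
\end{Def}

The algebra $\cQ(A)$ is graded and separated, its generic elements are invertible, and $\cQ(A)/t$ is the localization of $A/t$ at the generic elements. Call a graded subalgebra of $\cQ(A)$ \emph{closed} if it contains the inverses of its generic elements. By construction, the only closed subalgebra containing the image of $A$ is $\cQ(A)$.

\begin{Lem}[Rigidity]\label{rigid}
Let $f:A\to B$ be a homomorphism that is injective modulo $t$.
\begin{itemize}
\item[(1)] If $B$ is flat, then $\ker f\subset\bigcap_jt^jA$.
\item[(2)] If $f$ preserves degrees, it extends to a homomorphism $\cQ(A)\to\cQ(B)$ with closed image. The extension is injective if $\cQ(B)$ is flat.
\end{itemize}
\end{Lem}
\begin{proof}
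(1) If $f(x)=0$, then $x=ty$ by injectivity modulo $t$, and $f(y)=0$ by flatness. Now iterate.

(2) An even element has zero body exactly when it is nilpotent modulo $t$. Hence a homogeneous element is generic if and only if its image is, and $f$ extends. The extension is again injective modulo $t$, so its image is closed and (1) applies to it.
\end{proof}

Let $\Cl$ be the $\cO$-superalgebra with odd generators $\psi,\varphi$ and relations
\[
\psi^2=\varphi^2=0,\qquad\psi\varphi+\varphi\psi=t.
\]
In $\Cl[t\inv]$ the element $\pi:=\psi\varphi/t$ is an idempotent, with $\pi\psi=\psi$, $\varphi\pi=\varphi$ and $\psi\pi=\pi\varphi=0$. The element $\kappa:=1-\pi+q\pi$ is a unit of $\Cl$ itself:
\begin{equation}\label{kappa}
\kappa=1+\frac{q\,\psi\varphi}{1+q},\qquad\kappa\inv=1-\frac{\psi\varphi}{1+q},\qquad\kappa\psi=q\psi\kappa,\qquad\kappa\varphi=q\inv\varphi\kappa .
\end{equation}

\begin{Lem}\label{ore}
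Let $A$ be the tensor product of a quantum torus over $\cO$ and finitely many copies of $\Cl$, graded so that the generators are homogeneous. Then the set $\Sigma$ of generic elements is an Ore set, $\cQ(A)=A\Sigma\inv$, and $\cQ(A)$ is flat.
\end{Lem}
\begin{proof}
The ring $A$ is Noetherian and free over $\cO$. Hence the elements of $\Sigma$ are not zero divisors in $A$.

For a finitely generated graded $A/t$-module $Y$, let $\lambda(Y)$ be the graded length of its localization at $\Sigma$, which is finite. For a finitely generated graded right $A$-module $Y$, put
\[
\rho(Y):=\lambda(Y/tY)-\lambda(\ker t|_Y).
\]
By the snake lemma $\rho$ is additive. It vanishes on modules killed by $t$, hence on torsion modules, and therefore $\rho\ge0$.

Let $\sigma\in\Sigma$, let $a\in A$ be homogeneous, and put $I=\{b:ab\in\sigma A\}$. The module $A/\sigma A$ has no $t$-torsion, since $\sigma$ is not a zero divisor modulo $t$. Also $\rho(A/\sigma A)=0$, since $\sigma A\simeq A$. The module $A/I$ embeds in $A/\sigma A$, so it has both properties, and $\lambda(A/(I+tA))=0$. Thus $I$ meets $\Sigma$, which is the right Ore condition. The left one is symmetric.

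The ring $A\Sigma\inv$ is flat and its generic elements are invertible. If $a\sigma\inv$ is divisible by $t^j$, then $a\sigma'\in t^jA$ for some $\sigma'\in\Sigma$, and so $a\in t^jA$. Hence $A\Sigma\inv$ is separated and equals $\cQ(A)$.
\end{proof}

%=====================================================================
\section{Networks with fermions}\label{sec:net}
%=====================================================================
In this section we produce solutions of \eqref{RTT} in algebras of the kind considered in Lemma \ref{ore}.

A \emph{network} is a planar diagram, read from left to right, obtained by composing and stacking plain wires and the vertices listed below. Each segment between vertices has a parity. A vertex carries a matrix whose columns and rows correspond to its incoming and outgoing segments, numbered from the top. In the first two cases all segments at the vertex have the same parity, and $Q$ is $q$ or $q\inv$ according as this parity is even or odd.

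\begin{itemize}
\item A \emph{split} has matrix $\binom xy$ and a \emph{merge} has matrix $(x\ \ y)$, where $yx=Qxy$.
\item A \emph{bosonic crossing} has matrix
\[
\mat{x_{11}+x_{12}x_{22}\inv x_{21}&x_{12}\\ x_{21}&x_{22}},
\]
where $x_{i2}x_{i1}=Qx_{i1}x_{i2}$ and $x_{2j}x_{1j}=Qx_{1j}x_{2j}$, and the remaining two pairs commute.
\item A \emph{fermionic crossing} is a crossing of two wires of opposite parity. It carries a copy of $\Cl$ and has matrix
\[
\mat{\psi&\kappa\inv\\ \kappa&-\varphi}\qquad\text{or}\qquad\mat{\varphi&\kappa\inv\\ \kappa&\psi},
\]
according as the upper incoming segment is even or odd.
\end{itemize}

The variables $x,y,x_{ij}$ are even and invertible, and we call them \emph{weights}. The algebra of the network is the super tensor product of the algebras of its vertices. Its \emph{transport matrix} is obtained by multiplying matrices under composition, with later vertices on the left, and by taking direct sums under stacking.

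\begin{Prop}\label{netRTT}
The transport matrix of a network satisfies \eqref{RTT}.
\end{Prop}
\begin{proof}
Let $T$ and $T'$ be solutions whose entries supercommute with each other. Then $(TT')\one(TT')\two=T\one T\two T'^{(1)}T'^{(2)}$, so $TT'$ is a solution.

For $T\oplus T'$ we use \eqref{comp}. If the positions $(a,b)$ and $(c,d)$ lie in different diagonal blocks, it says that the two entries supercommute. If $(c,b)$ and $(a,d)$ lie in different diagonal blocks, then the left side vanishes and $[b>d]=[a<c]$. In the other mixed cases all terms vanish.

It remains to check the vertices. When all parities agree, \eqref{comp} says that two entries in a row or a column commute as in a merge or a split, and that in a $2\times2$ matrix
\[
T_{12}T_{21}=T_{21}T_{12},\qquad T_{22}T_{11}-T_{11}T_{22}=(Q-Q\inv)T_{12}T_{21}.
\]
These relations hold for the bosonic crossing. For a fermionic crossing, let $Q$ correspond to the parity of the upper incoming segment. Then \eqref{comp} for a matrix $\left(\begin{smallmatrix}\xi&b\\ c&\zeta\end{smallmatrix}\right)$ amounts to
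\begin{gather*}
\xi^2=\zeta^2=0,\qquad bc=cb,\qquad\xi\zeta+\zeta\xi=(Q\inv-Q)bc,\\
c\xi=Q\xi c,\qquad b\xi=Q\inv\xi b,\qquad c\zeta=Q\inv\zeta c,\qquad b\zeta=Q\zeta b .
\end{gather*}
These follow from \eqref{kappa}.
\end{proof}

An \emph{edge} of a network is a maximal chain of segments that continues straight through fermionic crossings. Each weight and each fermion leads from an incoming edge $e$ to an outgoing edge $e'$, according to its position in the matrix. We give it degree $[e']-[e]$ in the lattice spanned by the edges. In particular $\psi$ always leads from an even edge to an odd one, and $\kappa$ has degree zero. The corresponding torus acts by \emph{edge rescalings}.

%=====================================================================
\section{Basic calculation}\label{sec:basic}
%=====================================================================
In this section we solve the relations (P1)--(P3) for a triangle. We first show that one corner matrix, together with the $\delta_a$, determines a solution.

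\begin{Prop}\label{third}
Let $B$ be a separated $\cO$-superalgebra. Let $C$ be an even matrix over $B$ that satisfies \eqref{RTT}, and let $\delta=\diag(\delta_a)$ be even and invertible and satisfy \eqref{delta}. Suppose that $Cw=udl$, where $u$ is upper unitriangular, $l$ is lower unitriangular and $d$ is diagonal and invertible. Put
\[
U:=u\delta,\qquad L:=l\inv d\inv\delta .
\]
Then the matrices $M_{ij}$ defined by \eqref{LUC} and {\rm(P1)} satisfy {\rm(P3)}.
\end{Prop}
\begin{proof}
Let $E$ be the algebra generated by the entries of $u,l,d^{\pm1},\delta^{\pm1}$, subject only to the hypotheses. Modulo $t$ these say that the $\delta_a$ and the entries of $C=udlw$ supercommute. The entries of $u,d,l$ arise from those of $C$ by ring operations and by inverting the $d_a$ one at a time, so they supercommute as well. Hence $E/t$ is the coordinate ring of the space of pairs $(L,U)$ of invertible lower and upper triangular matrices.

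We construct a flat model of $E$. Take $N$ wires with parities $p$, and split wire $a$ into an upper copy $a'$ and a lower copy $a''$. Then bring the copies into the order $1',\dots,N',1'',\dots,N''$ by crossing $a''$ with $b'$ once for each $a<b$. Write the transport matrix as $\binom LU$.

Along a path through successive crossings $(a'',b')$, the index $b$ never decreases and $a$ never increases. Hence $L$ is lower triangular and $U$ is upper triangular. Only the straight paths contribute to their diagonal entries, which are therefore units. By Proposition \ref{netRTT} and Lemma \ref{reduce}, this model satisfies (P3). So $C=UL\inv w$ satisfies \eqref{RTT}, and Lemma \ref{corner} gives \eqref{delta}. We obtain a homomorphism $f$ from $E$ to the algebra of the network.

At $q=1$ the matrices of a bosonic crossing form a dense open subset of all $2\times2$ matrices. We may therefore compute the differential of the map to $(L,U)$ at a point where the diagonal entries of all crossing matrices vanish. To first order, the two diagonal entries at the crossing $(a'',b')$ contribute exactly to $L_{ba}$ and $U_{ab}$, while the splits control the diagonals of $L$ and $U$. So the map is a submersion there, and $f$ is injective modulo $t$.

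The relations (P3), viewed as elements of $E$, lie in $\ker f$. By Lemma \ref{rigid}(1) they lie in $\bigcap_jt^jE$, and hence they vanish in $B$.
\end{proof}

We now construct a lower triangular $C$.

\begin{Def}
The \emph{cascade} consists of $N$ horizontal wires with parities $p$, together with $\lfloor N/2\rfloor$ \emph{bridges} placed from left to right. The $i$-th bridge splits off wire $i$, crosses the wires $i+1,\dots,\bar\imath-1$, and merges into wire $\bar\imath$. This is possible by \eqref{pal}.

At its right end, wire $a$ passes through one more merge $(\delta_a\ \ y_a)$, where $y_a$ is the weight of the wire and $\delta_a$ is the weight of a short stub. We write $\cW$ for the algebra of the cascade, and $C$ for the transport matrix between the ends of the wires.
\end{Def}

\begin{figure}[h!]
\centering
\begin{tikzpicture}[xscale=0.9,yscale=0.6,thick]
\foreach \y in {0,-2,-4}{\draw (0,\y)--(8,\y); \draw (6.4,\y+0.55)--(7,\y);}
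\foreach \y in {-1,-3}{\draw[dashed] (0,\y)--(8,\y); \draw[dashed] (6.4,\y+0.55)--(7,\y);}
\draw (1,0)--(3,-4);
\draw[dashed] (4.3,-1)--(5.3,-3);
\foreach \x/\y in {1/0,2/-2,3/-4,4.3/-1,5.3/-3,7/0,7/-1,7/-2,7/-3,7/-4}{\node[circle,fill,inner sep=1.5pt] at (\x,\y){};}
\foreach \x/\y in {1.5/-1,2.5/-3,4.8/-2}{\node[circle,draw,fill=white,inner sep=2.2pt] at (\x,\y){};}
\node[left] at (0,-2){side $1$};
\node[right] at (8,-2){side $2$};
\end{tikzpicture}
\caption{The cascade for $p=(0,1,0,1,0)$. Odd wires are dashed, and white circles are fermionic crossings.}
\end{figure}

We attach the left end of wire $a$ to position $a$ of side $1$, its right end to position $\bar a$ of side $2$, and its stub to position $a$ of side $0$. The remaining edges are called \emph{inner}. Let $\cW^{\mathrm{inv}}\subset\cW$ be the subalgebra invariant under the rescalings of inner edges. The matrix $C$ is lower triangular. It satisfies \eqref{RTT} by Proposition \ref{netRTT}, because $\diag(y_a)$ is a direct sum of $1\times1$ solutions. It satisfies \eqref{delta} because $y_a\delta_a=q_a\delta_ay_a$.

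Every segment $\sigma$ other than a stub is reached from side $1$ by a \emph{straight route}, which follows a wire and then, if $\sigma$ lies on a bridge, follows that bridge from its split. Let $g_\sigma$ be the ordered product of the matrix entries along this route. Replace each entry $T$ leading from $\sigma$ to $\sigma'$ by $g_{\sigma'}\inv Tg_\sigma$. The entries along straight routes become $1$. The crossing of bridge $i$ with wire $j$, and the merge at the end of bridge $i$, acquire matrices
\[
\mat{\beta_{ij}&1\\1&\alpha_{ij}}\qquad\text{and}\qquad(z_i\ \ 1).
\]
Let $h_a$ be the value of $g_\sigma$ on the last segment of wire $a$. Then
\begin{equation}\label{normal}
C=\diag(h_a)\,B_{\lfloor N/2\rfloor}\cdots B_2B_1,
\end{equation}
where $B_i$ acts on a column vector $(\xi_j)$ by
\begin{equation}\label{bridge}
\xi_j\mapsto\xi_j+\beta_{ij}\zeta_{j-1}\quad(i<j<\bar\imath),\qquad\xi_{\bar\imath}\mapsto\xi_{\bar\imath}+z_i\zeta_{\bar\imath-1},
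\end{equation}
with $\zeta_j:=\xi_i+\sum_{i<l\le j}\alpha_{il}\xi_l$, and fixes the other components.

\begin{Lem}\label{invert}
\begin{itemize}
\item[(1)] The algebra $\cW^{\mathrm{inv}}$ is generated by $h_a^{\pm1},z_i^{\pm1},\delta_a^{\pm1}$, the $\alpha_{ij}$ and $\beta_{ij}$, and the inverses of $\alpha_{ij}$ and $\beta_{ij}-\alpha_{ij}\inv$ at the bosonic crossings.
\item[(2)] The elements $h_a,z_i,\alpha_{ij},\beta_{ij}$ are obtained from the entries of $C$ by ring operations and by inverting homogeneous units of $\cW$.
\end{itemize}
\end{Lem}
\begin{proof}
(1) At a fermionic crossing with matrix $T$ we have $\beta\alpha=\kappa T_{11}\kappa\inv T_{22}$. This equals $-q\psi\varphi$ or $q\inv\varphi\psi$. So every $\kappa^{\pm1}$ lies in the subalgebra generated by the listed elements, and $1-\beta\alpha$ equals $\kappa^2$ or $q^{-2}\kappa^2$.

Up to factors $\kappa^{\pm1}$, the element $g_\sigma$ is a monomial $g_e$ in the weights which depends only on the edge $e$ containing $\sigma$. For a generator $x\neq\delta_a$ of $\cW$ leading from $e$ to $e'$, put $\hat x=g_{e'}\inv xg_e$. Up to signs and powers of $q$ and of the $\kappa$'s, each $\hat x$ is one of $1$, $z_i$, $\alpha_{ij}$, $\beta_{ij}$, $\beta_{ij}-\alpha_{ij}\inv$. If we replace each $x$ by $\hat x$ in a monomial of $\cW^{\mathrm{inv}}$, then the $g_e$ of the inner edges cancel up to a power of $q$. The other $g_e$ equal $1$ or $h_a$, up to $\kappa$'s. This proves (1).

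(2) We have $h_a=C_{aa}$. Put $C'=\diag(h_a)\inv C$. By \eqref{normal}, the last row of $C'$ is that of $B_1$, namely
\[
(z_1,\ z_1\alpha_{12},\ \dots,\ z_1\alpha_{1,N-1},\ 1).
\]
This gives $z_1$ and the $\alpha_{1j}$. The first column $(\xi_j)$ of $C'^{-1}$ is that of $B_1\inv$. Hence \eqref{bridge} gives
\begin{equation}\label{betarec}
\beta_{1j}=-\xi_j\,\zeta_{j-1}\inv,\qquad\zeta_j=1+\sum_{1<l\le j}\alpha_{1l}\xi_l .
\end{equation}
Here $\zeta_j=(1-\alpha_{1j}\beta_{1j})\zeta_{j-1}$ is a unit, because $1-\beta\alpha$, and with it $1-\alpha\beta$, is a unit at crossings of both kinds. Now $B_1$ is known, and we repeat the argument with the middle block of $C'B_1\inv$.
\end{proof}

A real lower triangular matrix is \emph{totally positive} if all minors that do not vanish identically on lower triangular matrices are positive. Put $f_j(c)=1+cE_{j+1,j}$, and let $(j_1,j_2,\dots)$ be a reduced word for the longest permutation. We recall two facts about the products $h\,f_{j_1}(c_1)f_{j_2}(c_2)\cdots$ with $h$ diagonal \cite{Lus,FZ}. For non-zero parameters, their lower left corner minors do not vanish. For positive parameters, they run bijectively through the totally positive lower triangular matrices.

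\begin{Lem}\label{body}
The body of $C$ is the direct sum of two such products, of sizes $m$ and $n$. Their parameters are related by an invertible monomial substitution to the $h_a$, the $z_i$, and the $\alpha_{ij}$ and $\beta_{ij}-\alpha_{ij}\inv$ at bosonic crossings.
\end{Lem}
\begin{proof}
In the body, wires of opposite parity do not interact. Fix a bridge, drop its index, and number the wires of its parity that it meets by $1,\dots,l$. Put $\alpha_1=1$ and
\[
c_{j-1}=\alpha_{j-1}/\alpha_j,\qquad c'_{j-1}=\alpha_{j-1}(\beta_j-\alpha_j\inv)\qquad(1<j<l),
\]
and put $c_{l-1}=z\alpha_{l-1}$. Then \eqref{bridge} is the matrix
\[
f_1(c_1')\cdots f_{l-2}(c'_{l-2})\,f_{l-1}(c_{l-1})\cdots f_1(c_1).
\]
Indeed, the unprimed factors replace $\xi_j$ by $\zeta_j/\alpha_j$ for $j<l$ and add $z\zeta_{l-1}$ to $\xi_l$. The primed factors then add $(\beta_j-\alpha_j\inv)\zeta_{j-1}$ to the $j$-th component for $1<j<l$.

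This word has length $2l-3$ and represents the transposition of the two ends of the bridge. The nested transpositions multiply to the longest permutation, and their lengths add up to its length.
\end{proof}

By Lemma \ref{body} and \eqref{pal}, the lower left corner blocks of $C$ have invertible bodies for all non-zero values of the weights. So Gaussian elimination gives $Cw=udl$ over $\cQ(\cW)$, with generic pivots $d_a$.

\begin{Thm}\label{triangle}
The cascade defines a solution of {\rm(P1)--(P3)} for the triangle $P$ over $\cQ(\cW)$. At $q=1$ it identifies the space of weights and fermions, modulo inner rescalings, with an open subset of $\cX(P)$. It has $mn/2$ fermionic crossings.
\end{Thm}
\begin{proof}
Proposition \ref{third} gives (P1) and (P3). Condition (P2) holds since $L$ and $C$ are lower triangular and $U$ is upper triangular, all with invertible diagonal entries.

Assign $z_i,\alpha_{ij},\beta_{ij}$ to the matrix positions $(\bar\imath,i),(\bar\imath,j),(j,i)$. This is a parity-preserving bijection onto the positions below the diagonal. Hence there are $mn$ odd parameters, and the space of parameters $h,z,\alpha,\beta,\delta$ has the same dimension as $\cX(P)$.

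The map to $\cX(P)$ is regular, because the bodies of the pivots vanish nowhere. By Lemma \ref{invert} and the equality $\delta_a=U_{aa}$, it has a left inverse that is regular near its image. It is therefore an open embedding.
\end{proof}

%=====================================================================
\section{Higher super-Teichm\"uller space}\label{sec:teich}
%=====================================================================
In this section we glue polygons and obtain the classical and quantum coordinates.

Let $D$ be an ideal cell decomposition of $F$, that is, a family of disjoint arcs between punctures that cuts $F$ into polygons. Put $\cU(D):=\bigotimes_P\cU(P)$. Let $\Lambda_D$ be the lattice generated by symbols $[i,a]$, one for each side $i$ and each $1\le a\le N$, with $[e,a]=[e',\bar a]$ whenever $e,e'$ are the two sides of an arc. We grade $\cU(D)$ by
\[
\deg(M_{ij})_{ab}=[i,a]-[j,b].
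\]
The relations are homogeneous, since $R$ commutes with $h\ox h$ for every diagonal $h$.

At $q=1$ we glue framed polygons by the rule $\Phi_{e'}=\Phi_ew$. This identifies the quotient of $\prod_P\cX(P)$ by the torus of frame rescalings with the space of framed local systems whose two flags along each arc of $D$ are transversal. These are the generic framed local systems of Theorem \ref{B}. The character lattice of the torus is $\Lambda_D$. The holonomy along a path is the ordered product of the matrices $M_{ij}$, with a factor $w$ for each arc crossed.

\begin{Def}
We put $\cQ(D):=\cQ(\cU(D))$, and we let $\cK(D)$ be its part of degree zero.
\end{Def}

Thus $\cK(D)/t$ is the ring of rational functions on the moduli space. For a triangulation, Theorem \ref{qchart} below shows that this definition agrees with the one in the introduction.

Let $\D$ be an ideal triangulation with a marked corner in each triangle. Number the sides so that the marked corner lies between sides $1$ and $2$, and place a cascade in each triangle. Joining the ends of the cascades across the arcs gives a graph $\Gamma$, whose edges pass straight through the fermionic crossings. It is the disjoint union of an even graph $\Gamma_0$ and an odd graph $\Gamma_1$.

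Both graphs are connected. Indeed, if a cascade has at least two wires of some parity, then the outermost bridge of that parity meets all of them. Let $\cW(\D)$ be the tensor product of the algebras of the cascades. It is graded by the lattice spanned by the edges of $\Gamma$, which contains $\Lambda_\D$.

\begin{Prop}\label{darboux}
The part of $\cW(\D)$ of degree zero is isomorphic to $\cA^0(\D)$, for a skew-symmetric integer matrix $(\varepsilon_{ij})$ of size $r$.
\end{Prop}
\begin{proof}
There are $2\chi$ triangles, and hence $k$ fermionic crossings. A trivalent vertex has two weights and a bosonic crossing has four. They contribute $1/2$ and $2$ respectively to the number of weights minus the number of edges.

In one cascade, $\Gamma_0$ has $m+2\lfloor m/2\rfloor$ trivalent vertices and $\frac12\big(\binom m2-\lfloor m/2\rfloor\big)$ crossings, for a total contribution of $m^2/2$. The same holds for $\Gamma_1$ with $n$ in place of $m$. By connectedness, the monomials of degree zero in the weights form, up to scalars, a lattice of rank $(m^2+n^2)\chi+2=r$. Choose a basis $Z_1,\dots,Z_r$, and define $\varepsilon_{ij}$ by $Z_iZ_j=q^{\varepsilon_{ij}}Z_jZ_i$.

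Every $\psi_\nu$ leads from $\Gamma_0$ to $\Gamma_1$. By connectedness there are monomials $Y_\nu$ in the weights such that all $Y_\nu\psi_\nu$ have the same degree $\omega$. No non-zero multiple of $\omega$ is the degree of a monomial in the weights.

Conjugation by $1-\pi_\nu+\pi_\nu Y_\nu$ fixes the fermions at the other crossings and acts by
\[
\psi_\nu\mapsto Y_\nu\psi_\nu,\qquad\varphi_\nu\mapsto Y_\nu\inv\varphi_\nu,\qquad x\mapsto x\,\kappa_\nu^{c},
\]
where $x$ is a weight and $Y_\nu xY_\nu\inv=q^cx$. It is therefore an automorphism of $\cW(\D)$, although $\pi_\nu$ has a pole at $q=1$. Let $\Psi$ be the composition of these automorphisms over all $\nu$, and put
\begin{equation}\label{coords}
X_i:=\Psi(Z_i),\qquad\theta_\nu:=\Psi(\psi_\nu),\qquad\eta_\nu:=\Psi(\varphi_\nu).
\end{equation}
These elements generate a copy of $\cA(\D)$. For each weight $x$, the element $\Psi(x)$ has the same degree as $x$, while $\theta_\nu$ and $\eta_\nu$ have degrees $\omega$ and $-\omega$. Hence the part of degree zero is $\cA^0(\D)$.
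\end{proof}

\begin{Thm}\label{qchart}
The cascades identify $\cQ(\D)$ with the part of $\cQ(\cW(\D))$ whose degrees lie in $\Lambda_\D$. In particular $\cQ(\D)$ is flat, and $\cK(\D)$ is the Ore localization of $\cA^0(\D)$ at the elements with non-zero body.
\end{Thm}
\begin{proof}
Theorem \ref{triangle} gives a degree-preserving homomorphism $\cU(\D)\to\cQ(\cW(\D))$ that is injective modulo $t$. The target is flat by Lemma \ref{ore}. By Lemma \ref{rigid}, $\cQ(\D)$ embeds in it as a closed subalgebra. By Lemma \ref{invert}, this subalgebra contains $\cW^{\mathrm{inv}}$ for each triangle, and hence every element of $\cW(\D)$ with degree in $\Lambda_\D$.

Let $a\sigma\inv$ be a homogeneous fraction with degree in $\Lambda_\D$. Since $\sigma$ has non-zero body, some monomial in the weights has the same degree as $\sigma$. Dividing $a$ and $\sigma$ on the right by this monomial, we may assume that $\sigma$ has degree zero. Then $a$ and $\sigma$ both lie in $\cQ(\D)$, and so does the fraction. If the fraction has degree zero, then so does $a$, and Proposition \ref{darboux} gives the last assertion.
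\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{triangle}, the real non-zero weights and the fermions, modulo all edge rescalings, form an open subset of the space of real framed local systems. The coordinates \eqref{coords} at $q=1$ identify this subset with $\big((\R^\times)^r\times\R^{0|2k}\big)/\R^\times$. We claim that $T_p(F)$ is the union of $4^{2g+s-1}$ of its components. The theorem then follows on replacing each $X_i$ by $\pm X_i$. The claim concerns only bodies, so we may consider one parity at a time.

We recall the definition from \cite{FG1}. Let $F^+$ and $F^-$ be the flags spanned by the initial and by the final vectors of a basis. A triple of flags is positive if in some basis it equals $(F^+,F^-,uF^+)$ with $u$ totally positive and lower triangular. This property does not depend on the order of the flags. The basis, which we call \emph{distinguished} for the side $(F^+,F^-)$, is unique up to positive rescalings and an overall sign.

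Put $J=\diag(1,-1,1,\dots)$. Then $u$ is totally positive exactly when $Ju\inv J$ is. A framed local system is positive if each triangle carries a positive triple and, at each arc, the distinguished bases of the two adjacent triangles differ by $\pm J$ times a positive diagonal matrix. This condition does not depend on the triangulation.

In the frame of side $1$, the three flags of a triangle are $F^+$, $F^-$ and $C\inv F^+$. So the triple is positive exactly when the frames can be chosen with $C$ totally positive and $\delta$ positive. By Lemma \ref{body}, this means that it comes from a cascade with positive weights. The three frames are then unique up to positive rescalings and one common sign.

The space of positive weights is connected. Hence these frames differ from the distinguished bases, up to positive rescalings and overall signs, by sign matrices that do not depend on the weights. Positivity at an arc therefore prescribes the signs of the diagonal matrix that compares $\Phi_{e'}$ with $\Phi_ew$, up to one overall sign. The absolute values can be absorbed into the weights.

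We conclude that the positive framed local systems are given by arbitrary positive weights and one sign for each arc, modulo one sign for each triangle. There are $2^{3\chi-2\chi+1}=2^{2g+s-1}$ classes of signs for each parity, as claimed.
\end{proof}

%=====================================================================
\section{Ptolemy transform}\label{sec:ptolemy}
%=====================================================================
In this section we compare different decompositions. A flip will be obtained by removing one arc and adding another.

\subsection{Cutting a polygon}
Let $D'$ be obtained from $D$ by cutting a polygon $P$ along a diagonal into polygons $P'$ and $P''$, with new sides $e\subset P'$ and $e'\subset P''$. Then $\Lambda_D\subset\Lambda_{D'}$. For sides $i\subset P'$ and $j\subset P''$ of $P$, put
\begin{equation}\label{cutmap}
M_{ij}\mapsto M_{ie}\,w\,M_{e'j},\qquad M_{ji}\mapsto M_{je'}\,w\,M_{ei},
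\end{equation}
and leave the other matrices unchanged.

\begin{Lem}\label{cuthom}
The assignment \eqref{cutmap} defines a degree-preserving homomorphism $\cU(D)\to\cU(D')$ that is injective modulo $t$.
\end{Lem}
\begin{proof}
Condition (P1) is clear. At an end of the diagonal, the corner matrix of $P$ maps to the product of two corner matrices, which gives (P2).

We check (P3). Suppose first that $c'$ does not cross the diagonal, say $c'\subset P'$. Then $W_z=M_{c'}\two$ for all $z$ on $e$ or on the boundary of $P''$. This operator commutes with $w\one$, and with $M\one$ for every matrix $M$ of $P''$. So \eqref{inter} holds for each piece of $c$, and hence for $c$.

Suppose next that both chords cross the diagonal. We may assume that both run from $P''$ to $P'$. Let them meet $e$ at $z,z'$ and $e'$ at $\bar z,\bar z'$. The order of the two points is opposite on $e$ and $e'$, so \eqref{Rid} gives
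\[
S(z,z')\,(w\ox w)\,S(\bar z,\bar z')=w\ox w .
\]
Write the images of $M_c$ and $M_{c'}$ as $AwB$ and $A'wB'$. The exchange relations in $P'$ and $P''$ are
\begin{align*}
A\one A'^{(2)}&=S(x,x')\,A'^{(2)}A\one\,S(z,z'),\\
B\one B'^{(2)}&=S(\bar z,\bar z')\,B'^{(2)}B\one\,S(y,y').
\end{align*}
Multiplying them, with $w\ox w$ in between, gives \eqref{ex}.

At $q=1$ the map $\cX(P')\times\cX(P'')\to\cX(P)$ forgets the frame on the diagonal. It is a torus bundle over a dense open subset, so it is injective on functions.
\end{proof}

\begin{Thm}\label{cut}
The assignment \eqref{cutmap} identifies $\cQ(D)$ with the part of $\cQ(D')$ whose degrees lie in $\Lambda_D$. In particular it induces an isomorphism $\cK(D)\to\cK(D')$.
\end{Thm}
\begin{proof}
For a triangulation, $\cQ(D')$ is flat by Theorem \ref{qchart}. Whenever $\cQ(D')$ is flat, Lemmas \ref{cuthom} and \ref{rigid} embed $\cQ(D)$ in it, so that $\cQ(D)$ is flat too. By downward induction on the number of arcs, the map is always injective. Let $\cL$ be its image, which is the smallest closed subalgebra containing the image of $\cU(D)$.

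Let $i$ be the side following $e$ in $P'$, and let $j$ be the side following $e'$ in $P''$. Then
\begin{equation}\label{gauss}
wM_{ij}=(wM_{ie})(wM_{e'j})
\end{equation}
is a product of a lower and an upper triangular matrix. Let $d$ be the diagonal part of the corner matrix $wM_{ie}$. The matrix $wM_{ie}d\inv$ is the lower unitriangular factor in the Gauss decomposition of $wM_{ij}$. The pivots are generic, so its entries lie in $\cL$.

For a side $l$ of $P$, put
\[
G_l:=M_{le}\,d\inv\quad\text{if }l\subset P',\qquad G_l:=M_{le'}\,w\,d\inv\quad\text{if }l\subset P''.
\]
Then $M_{ll'}=G_lG_{l'}\inv$. In particular $G_l=M_{li}G_i$, so all $G_l^{\pm1}$ have entries in $\cL$. Thus $\cL$ is the smallest closed subalgebra containing these entries and the generators of the other polygons. By Lemma \ref{corner}, each of these elements $q$-commutes with each $d_a$. Hence conjugation by $d_a^{\pm1}$ preserves $\cL$.

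It follows that $\sum_{\lambda\in\Z^N}\cL\,d^\lambda$ is a subalgebra containing all generators of $\cU(D')$. The degrees of the $d_a$ form a basis of $\Lambda_{D'}/\Lambda_D$. So the sum is direct, and each homogeneous element lies in a single summand. The subalgebra is therefore closed, and it equals $\cQ(D')$. Its part with degrees in $\Lambda_D$ is $\cL$.
\end{proof}

\subsection{Flips and the pentagon relation}

\begin{Def}
Let $\D$ and $\D'$ differ by a flip, and let $D$ consist of their common arcs. The \emph{quantum Ptolemy transformation} $\mu_{\D'\D}$ is the composition of the isomorphisms $\cK(\D)\simeq\cK(D)\simeq\cK(\D')$.
\end{Def}

It is computed in the following way. Proposition \ref{third} and \eqref{cutmap} give the matrices $M_{ij}$ of the quadrilateral in terms of the old cascades. The Gauss decomposition \eqref{gauss} for the new diagonal gives the matrices of the two new triangles, up to the factor $d$. Lemma \ref{invert} extracts from them the parameters of the new cascades, and $d$ cancels from every monomial of degree zero. The algebra $\cK(\D)$ does not depend on the marked corners, and a change of mark is computed by applying Lemma \ref{invert} to another corner matrix.

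\begin{proof}[Proof of Theorem \ref{B}]
The Ore property and (1) follow from Theorem \ref{qchart}.

(2) Suppose that $D''$ refines $D$. Any composition of the cutting maps sends $M_c$ to the ordered product along $c$ of the matrices of $D''$. So the isomorphism $\cK(D)\to\cK(D'')$ does not depend on the order of the cuts. Consequently, a closed sequence of flips acts as the identity whenever none of the flipped arcs belongs to a fixed ideal cell decomposition $D$ that all its triangulations refine.

By \cite{Har,Pen}, any two ideal triangulations are joined by flips, and all relations among flips follow from the involution, commutation and pentagon relations. Each of these fixes an ideal cell decomposition, containing respectively one quadrilateral, two quadrilaterals or one pentagon. Hence $\mu_{\D'\D}$ is well defined for all pairs and satisfies the cocycle identity.

At $q=1$ the cutting maps do not change the framed local system, so $\mu_{\D'\D}$ is the change of coordinates. A mapping class $\phi$ acts by the tautological isomorphism $\cK(\D)\to\cK(\phi\D)$ followed by $\mu_{\D,\phi\D}$.

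(3) The algebra $\Cl^{\ox k}[t\inv]$ is the endomorphism algebra of the exterior algebra of $\Q(q)^k$. Its part invariant under the residual rescaling is $\bigoplus_j\mathrm{End}\big(\bigwedge^j\Q(q)^k\big)$.

Every non-zero element of the quantum torus is a power of $t$ times a generic element. So $\cK(\D)[t\inv]$ contains $\bigoplus_j\mathrm{Mat}_{\binom kj}(\mathbb D)$, which in turn contains $\cA^0(\D)$. This subring is Artinian, and the generic elements of $\cA^0(\D)$ are not zero divisors in it. They are therefore invertible in it, and the subring is all of $\cK(\D)[t\inv]$.
\end{proof}

%=====================================================================
\section{Goldman bracket}\label{sec:gold}
%=====================================================================
Since $\cQ(\D)$ is flat, the supercommutator defines a Poisson bracket $\{f,f'\}:=[f,f']/t$ on $\cQ(\D)/t$. By \eqref{chart}, it is given in coordinates by the formulas of Theorem \ref{C}. By Theorem \ref{B}(2), its restriction to $\cK(\D)/t$ does not depend on $\D$. It remains to compute it on supertraces, for which we follow the method of Fock and Rosly \cite{FR}.

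\begin{proof}[Proof of Theorem \ref{C}]
Write $R=1+t\mathsf r+O(t^2)$ and $S=1+t\mathsf s+O(t^2)$. For two points on the same side, $\mathsf s(x,x')$ equals $\mathsf r$ if $x$ precedes $x'$, and $-\mathsf r_{21}$ otherwise. By \eqref{Rid}, we have $\mathsf r+\mathsf r_{21}=\Pi$, and conjugation by $w\ox w$ exchanges $\mathsf r$ and $\mathsf r_{21}$. The first-order term of \eqref{ex} is
\begin{align*}
\{M_c\one,M_{c'}\two\}={}&\mathsf s(x,x')M_c\one M_{c'}\two+M_c\one M_{c'}\two\mathsf s(y,y')\\
&-M_c\one\mathsf s(y,x')M_{c'}\two-M_{c'}\two\mathsf s(x,y')M_c\one .
\end{align*}

The right side of Goldman's formula depends only on the homotopy classes of the curves \cite{Gol}. Thicken the arcs of $\D$ to strips. We may assume that $\gamma$ and $\gamma'$ meet each triangle in pairwise disjoint chords and cross each strip in straight segments.

By the Leibniz rule, $\{f_\gamma,f_{\gamma'}\}$ is a sum over pairs consisting of a segment of $\gamma$ and a segment of $\gamma'$ in the same strip. Let the segments of such a pair meet the side $e$ at $x,x'$ and the side $e'$ at $\bar x,\bar x'$. Let $H$ and $H'$ be the holonomies of the two curves based at $x$ and $x'$, in the frame of $e$. The contribution of the pair is $\pm(\str\ox\str)(\Omega H\one H'^{(2)})$, where
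\[
\Omega=\mathsf s(x,x')+(w\ox w)\,\mathsf s(\bar x,\bar x')\,(w\ox w),
\]
and the sign is positive exactly when the segments cross the strip in the same direction.

If the segments are disjoint, their orders on $e$ and $e'$ are opposite, and $\Omega=0$. If they meet at a point $z$, then $\Omega=\Pi$ when $x$ precedes $x'$, and $\Omega=-\Pi$ otherwise. With our clockwise convention this gives $\pm\Omega=\epsilon(z)\Pi$. Finally,
\[
(\str\ox\str)(\Pi H\one H'^{(2)})=\str(HH')=f_{\gamma_z\gamma_z'}.\qedhere
\]
\end{proof}

\begin{Rem}\label{PGL}
Tensoring with an even local system of rank one multiplies each $M_{ij}$ by $\lambda_i/\lambda_j$, for scalars $\lambda_i$ attached to the sides. This preserves (P1)--(P3) and commutes with cutting. It therefore grades $\cK(\D)$ by $H_1(F;\Z)$, compatibly with the Ptolemy transformations. Every homology class is carried by a cycle of $\Gamma_0$, so the $Y_\nu$ can be chosen such that all $\theta_\nu\eta_{\nu'}$ have class zero. Keeping only the monomials in the $X_i$ of class zero, we obtain Theorems \ref{A} and \ref{B} for $PGL(m|n)$, with $2^{2g+s-1}$ components and $r-(2g+s-1)$ even coordinates. The bracket of Theorem \ref{C} restricts to this space.

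For $p=(0,1,0)$ the result is the version with holes of the $\cN=2$ super-Teichm\"uller space of \cite{IPZ}, on those components whose monodromy avoids the outer involution. It has $8g+4s-7$ even and $8g+4s-8$ odd coordinates, in agreement with the count given there.
\end{Rem}

\appendix
%=====================================================================
\section{$GL(m|n)$: Notations and conventions}\label{app:conv}
%=====================================================================
For a parity sequence $p$, let $V$ have a basis $v_a$ with parities $p_a$. A matrix $T$ over a superalgebra is \emph{even} if $T_{ab}$ has parity $p_a+p_b$. Rows and columns may carry different parity sequences. Matrices act by $Tv_b=\sum_av_aT_{ab}$ and multiply by the ordinary rule, which differs by signs from the convention of \cite{IPZ}. The supertrace is $\str T=\sum_a(-1)^{p_a}T_{aa}$. On $V\ox V$ we put
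\begin{align*}
T\one(v_b\ox v_d)&=\sum_a(-1)^{(p_a+p_b)p_d}\,v_a\ox v_d\,T_{ab},\\
T\two(v_b\ox v_d)&=\sum_cv_b\ox v_c\,T_{cd}.
\end{align*}
Then $T\one$ commutes with $T'^{(2)}$ exactly when the entries of $T$ supercommute with those of $T'$.

Let $[\,\cdot\,]$ be $1$ for a true statement and $0$ for a false one. Put $q_a=q$ if $p_a=0$ and $q_a=q\inv$ if $p_a=1$. The graded flip and the $R$-matrix are
\begin{align*}
\Pi(v_a\ox v_c)&=(-1)^{p_ap_c}\,v_c\ox v_a,\\
R(v_a\ox v_c)&=q_a^{[a=c]}\,v_a\ox v_c+[a>c]\,t\,\Pi(v_a\ox v_c),
\end{align*}
and $R_{21}:=\Pi R\Pi$. In the first tensor factor, $R^{\pm1}$ is upper triangular and $R_{21}^{\pm1}$ is lower triangular. When $p$ satisfies \eqref{pal}, the matrix $w$ defined by $wv_a=v_{\bar a}$ is even, and
\begin{equation}\label{Rid}
R-R_{21}\inv=t\,\Pi,\qquad(w\ox w)R(w\ox w)=R_{21}.
\end{equation}

The defining relation of a quantum supermatrix is
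\begin{equation}\label{RTT}
R\,T\one T\two=T\two T\one R,
\end{equation}
where the two $R$-matrices are formed from the row and the column parities respectively. Comparing the coefficients of $v_a\ox v_c$ in the images of $v_b\ox v_d$ turns it into
\begin{multline}\label{comp}
q_a^{[a=c]}(-1)^{(p_a+p_b)p_c}\,T_{ab}T_{cd}-q_b^{[b=d]}(-1)^{(p_a+p_b)p_d}\,T_{cd}T_{ab}\\
=\big([b>d]-[a<c]\big)\,t\,(-1)^{p_ap_b}\,T_{cb}T_{ad}.
\end{multline}

%=====================================================================
\section{Quantum Ptolemy transformation for $\cN=2$}\label{app:N2}
%=====================================================================
For $p=(0,1,0)$ the cascade has a single bridge, with a split $\binom xy$, one fermionic crossing and a merge $(x'\ \ y')$. Its transport matrix is
\[
C=\mat{y_1x&0&0\\ y_2\psi y&y_2\kappa\inv&0\\ y_3x'\kappa y&-y_3x'\varphi&y_3y'}.
\]
Thus each triangle carries two fermions, as in \cite{IPZ}.

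In a quadrilateral, the matrix \eqref{gauss} between two opposite sides factors as lower times upper triangular for one diagonal, and as upper times lower triangular for the other. After multiplying it on both sides by diagonal matrices, we can write the flip as
\[
\mat{1&0&0\\ \beta&1&0\\1&\alpha&1}\mat{h_1&0&0\\0&h_2&0\\0&0&h_3}\mat{1&\alpha'&1\\0&1&\beta'\\0&0&1}=u\,d\,l ,
\]
with $u$ upper and $l$ lower unitriangular. Here $(\alpha,\beta)$ and $(\alpha',\beta')$ are the fermions of the two old triangles. Put
\begin{align*}
\cD&=h_1+h_3+\alpha h_2\beta',\\
\cD'&=h_1\inv+\alpha'h_2\inv\beta+(1-\alpha'\beta')h_3\inv(1-\alpha\beta).
\end{align*}
Compare the last rows and columns of the two sides, and the first rows and columns of their inverses. The fermions of the new triangles are
\begin{align*}
u_{23}&=(\beta h_1+h_2\beta')\cD\inv,& u_{12}&=\cD'^{-1}\big(\alpha'h_2\inv-(1-\alpha'\beta')h_3\inv\alpha\big),\\
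l_{32}&=\cD\inv(h_1\alpha'+\alpha h_2),& l_{21}&=\big(h_2\inv\beta-\beta'h_3\inv(1-\alpha\beta)\big)\cD'^{-1}.
\end{align*}
Using also the middle entry, we find the new even parameters
\begin{gather*}
u_{13}=h_1\cD\inv,\qquad l_{31}=\cD\inv h_1,\\
d_1=\cD'^{-1},\qquad d_2=h_2+\beta h_1\alpha'-u_{23}\cD\,l_{32},\qquad d_3=\cD .
\end{gather*}
With the factors in this order, the formulas hold in the quantum algebra. In the body, $\cD/h_3=1+h_1/h_3$ is the familiar factor by which a flip changes the shear coordinates.

\end{document}
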